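\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\newtheorem*{thmB}{Theorem~\ref{thm:Aff}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\mbB}{\mathbf{B}}
\newcommand{\PB}{\mathbb{P}\mathbf{B}}
\newcommand{\Aff}{\mathbb{A}\mathrm{ff}}
\newcommand{\Ri}{R_\infty}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diag}{Diag}

\title[Twisted conjugacy and golden mapping tori]{Twisted conjugacy, triangular matrices, and golden mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

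\begin{abstract}
Lins de Araujo and Santos Rego found solvmanifolds of unbounded dimension and derived length on which every self-homotopy equivalence has Nielsen number zero. They deduced this from a criterion for property~$\Ri$ in groups of triangular matrices. We give short and mutually independent proofs of both theorems. Our manifolds are products of mapping tori with tori, they occur in every dimension from three on, and a single explicit homotopy removes all periodic points of a self-homotopy equivalence. The criterion follows from the computation of one centralizer.
\end{abstract}

\maketitle

\section{Introduction}

Twisted conjugacy is the algebraic side of Nielsen fixed point theory~\cite{Jiang}. An automorphism $\varphi$ of a group $G$ partitions $G$ into the \emph{$\varphi$-conjugacy classes} $\{hg\varphi(h)^{-1}\mid h\in G\}$, which are counted by the \emph{Reidemeister number} $R(\varphi)$. One says that $G$ has \emph{property~$\Ri$} if no automorphism has finite Reidemeister number~\cite{TW}.

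On the topological side, the \emph{Nielsen number} $N(f)$ of a self-map of a closed manifold is a homotopy invariant lower bound for its number of fixed points. Gon\c{c}alves and Wong~\cite{GW09} used property~$\Ri$ to produce nilmanifolds on which $N(f)=0$ for all homeomorphisms $f$. They asked about \emph{solvmanifolds}, that is, quotients of connected soluble Lie groups by closed subgroups. Lins de Araujo and Santos Rego gave the following answer.

\begin{thm}[{\cite[Theorem~1.1]{LS}}]\label{thm:geo}
There are closed connected solvmanifolds $M_1\subset M_2\subset\cdots$ with $\dim M_n=n^2+2n$ such that the following hold.
\begin{enumerate}
\item Every self-homotopy equivalence of $M_n$ has Nielsen number zero and is homotopic to a map without fixed points. For $n\geq2$, every self-homeomorphism of $M_n$ is isotopic to one without fixed points.
\item The group $\pi_1(M_n)$ has exponential growth and derived length $\lceil\log_2(n+1)\rceil+1$. Thus $M_n$ is not a nilmanifold, and $\pi_1(M_n)$ is not metabelian for $n\geq 2$.
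\end{enumerate}
\end{thm}

Their proof rests on a theorem about linear groups. Let $R$ be an integral domain and $S$ a subgroup of $R^\times$, and write $S_\tf$ for $S$ modulo torsion. Let $\mbB_n(R,S)$ be the group of upper triangular $n\times n$ matrices over $R$ with diagonal entries in $S$, let $\PB_n(R,S)$ be its quotient by the scalar matrices, and put
\[
\Aff(R,S)=\begin{pmatrix}S&R\\0&1\end{pmatrix}\cong\PB_2(R,S).
\]
For $S=R^\times$ these are the groups $\mbB_n(R)$, $\PB_n(R)$, $\Aff(R)$ of~\cite{LS}. When $S$ is a complement to the torsion subgroup of $R^\times$, they are the groups $B_n^+(R)$, $\mathbb{P}B_n^+(R)$, $\Aff^+(R)$. For these two choices of $S$, the next statement is \cite[Theorem~1.2]{LS}.

\begin{thm}\label{thm:Aff}
Each $\psi\in\Aut(\Aff(R,S))$ induces an automorphism $\psi_\tf$ of $S_\tf$, and $R(\psi)\geq R(\psi_\tf)$. If $S$ is finitely generated and each such $\psi_\tf$ has infinitely many fixed points, then $\Aff(R,S)$, $\mbB_n(R,S)$ and $\PB_n(R,S)$ have property~$\Ri$ for all $n\geq2$.
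\end{thm}

The purpose of this note is to simplify the proofs of both theorems. In each case we find an abelian group, attached canonically to the given group, on which conjugation is multiplication by a character. An automorphism then has to respect the additive relations among the values of that character.

We prove Theorem~\ref{thm:geo} in Section~\ref{sec:geo}, without using Theorem~\ref{thm:Aff}. Section~\ref{sec:tri} contains the one fact on triangular matrices that is needed for Theorem~\ref{thm:Aff}, which is restated in a sharper form and proved in Section~\ref{sec:Aff}.

\section{Solvmanifolds without essential fixed points}\label{sec:geo}

The argument in~\cite{LS} runs as follows. Theorem~\ref{thm:Aff} gives property~$\Ri$ for $\mathbb{P}B^+_{n+1}(\Z[\phi])$, where $\phi$ is the golden ratio. This group is realized by a solvmanifold through a generalized Mal'cev construction. The so-called $\mathcal{NR}$-property is then verified, so that the Anosov-type theorem of Keppelmann--McCord and Dekimpe--Van den Bussche~\cite{KM,DV} converts infinite Reidemeister numbers into vanishing Nielsen numbers. Finally, the theorems of Wecken and Wolf supply the homotopy and the growth rate.

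We need none of these tools. We keep the unitriangular group over $\Z[\phi]$, but let only one diagonal matrix act on it, and we make up the dimension with a torus. Our $M_1$ is that of~\cite{LS}, while the later manifolds are different. We obtain a little more than Theorem~\ref{thm:geo}.

\begin{thm}\label{thm:family}
For $n\geq1$ and $m\geq0$ there are closed connected solvmanifolds $M_{n,m}$ of dimension $n^2+n+1+m$, with $M_{n,m}\subset M_{n+1,m+1}$, such that the following hold.
\begin{enumerate}
\item Every self-homotopy equivalence of $M_{n,m}$ is homotopic to a map without periodic points.
\item The group $\pi_1(M_{n,m})$ has property~$\Ri$, exponential growth, and derived length $\lceil\log_2(n+1)\rceil+1$.
\end{enumerate}
\end{thm}

The manifolds $M_{1,m}$ take on every dimension $\geq3$, a point left open in \cite[Section~2]{LS}. Van den Bussche's dissertation also contains solvmanifolds whose homeomorphisms have Nielsen number zero. We know it only from the account in~\cite{GW26}, and so claim no priority for this consequence.

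Several of the ideas below come from earlier work. The use of the equation $\phi^2=\phi+1$ to rule out automorphisms, and the computation of the derived length, are adapted from \cite[Proposition~2.1 and Lemma~2.2]{LS}. Property~$\Ri$ for groups $\Z^2\rtimes\Z$ was studied in~\cite{GW03,DTV}, and invariant characters as a source of~$\Ri$ appear in~\cite{GK}. Removing fixed points by rotating the base circle of a mapping torus is a standard device, which Gon\c{c}alves and Wong apply to mapping tori of lens spaces in \cite[Section~3]{GW26}. That our groups belong to \emph{some} solvmanifold follows from a theorem of Wang~\cite{Wang}. We instead write down the transitive group, imitating the usual description of the Klein bottle as a homogeneous space.

Throughout, $\mbU_k(R)$ is the group of upper unitriangular $k\times k$ matrices over a commutative ring $R$, and $e_{ij}(r)=1+rE_{ij}$, where $E_{ij}$ is the matrix unit. With $[g,h]=ghg^{-1}h^{-1}$ we have
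\begin{equation}\label{eq:comm}
[e_{ij}(r),e_{jl}(s)]=e_{il}(rs)\qquad(i<j<l).
\end{equation}

\subsection{A first step towards Theorem~\ref{thm:geo}: the groups}

Let $\phi=\frac{1+\sqrt5}{2}$ and $\Lambda_n=\mbU_{n+1}(\Z[\phi])$. Conjugation by $\Diag(\phi^n,\ldots,\phi,1)$ is an automorphism $\delta$ of $\Lambda_n$, which multiplies the $(i,j)$-entry by $\phi^{j-i}$. Set
\[
\Gamma=\Gamma_{n,m}=(\Lambda_n\rtimes\langle\tau\rangle)\times\Z^m,\qquad \tau\lambda\tau^{-1}=\delta(\lambda),
\]
with $\langle\tau\rangle\cong\Z$. Let $\theta:\Gamma\to\Z$ be the homomorphism with $\theta(\tau)=1$ and kernel $\Lambda_n\times\Z^m$. Denote by $J$ the set of strictly upper triangular matrices over $\Z[\phi]$ of size $n+1$. The group $1+J^a$ is generated by the $e_{ij}(r)$ with $j-i\geq a$.

\begin{lem}\label{lem:derived}
The derived series of $\Gamma$ is given by $\Gamma^{(k+1)}=1+J^{2^k}$ for $k\geq0$. The group $\Gamma$ has derived length $\lceil\log_2(n+1)\rceil+1$ and exponential growth.
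\end{lem}

\begin{proof}
The quotient $\Gamma/\Lambda_n$ is abelian, and the commutators $[\tau,e_{i,i+1}(\phi r)]=e_{i,i+1}(r)$ generate $\Lambda_n$ by~\eqref{eq:comm}. So $\Gamma'=\Lambda_n=1+J$. Elements of $1+J^a$ commute modulo $J^{2a}$, and $e_{ij}(r)=[e_{i,i+a}(r),e_{i+a,j}(1)]$ whenever $j-i\geq2a$. So $(1+J^a)'=1+J^{2a}$. This gives the derived series, and also its length, since $J^a=0$ exactly when $a\geq n+1$.

The group $\Gamma$ is finitely generated, as $\Z[\phi]=\Z+\Z\phi$. For $x=e_{12}(1)$ and $\varepsilon_i\in\{0,1\}$ we have
\[
x^{\varepsilon_0}\tau^2x^{\varepsilon_1}\tau^2\cdots x^{\varepsilon_{k-1}}\tau^2=e_{12}\Big(\sum_{i<k}\varepsilon_i\phi^{2i}\Big)\tau^{2k}.
\]
Since $\phi^2>2$, these are $2^k$ distinct elements of length at most $3k$.
\end{proof}

\begin{pps}\label{pps:rigid}
Every $\varphi\in\Aut(\Gamma)$ satisfies $\theta\circ\varphi=\theta$. In particular, $\Gamma$ has property~$\Ri$.
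\end{pps}

\begin{proof}
By Lemma~\ref{lem:derived}, the first superdiagonal identifies $\Gamma'/\Gamma''$ with $\Z[\phi]^n$. Conjugation by $g\in\Gamma$ induces on this group the operator $c_g$ of multiplication by $\phi^{\theta(g)}$. As $\phi$ is the only positive root of $x^2-x-1$,
\[
\theta(g)=1\iff c_g^2=c_g+\id.
\]
The condition on the right is preserved by $\varphi$, because $c_{\varphi(g)}=\bar\varphi\,c_g\,\bar\varphi^{-1}$ for the automorphism $\bar\varphi$ that $\varphi$ induces on $\Gamma'/\Gamma''$. Hence $\theta\circ\varphi$ and $\theta$ agree on $\theta^{-1}(1)$, which generates $\Gamma$. It follows that the surjection $\theta$ is constant on $\varphi$-conjugacy classes, whence $R(\varphi)=\infty$.
\end{proof}

\subsection{The manifolds}

Embed $\Z[\phi]$ as a lattice in the ring $K=\R\times\R$ by sending $\phi$ to $\omega=(\phi,-\phi^{-1})$. Then $\Lambda_n$ is a discrete subgroup of $N_n=\mbU_{n+1}(K)$, which is diffeomorphic to $\R^{n^2+n}$. It is cocompact, as one sees by reducing the entries modulo the lattice, one superdiagonal after another. Extend $\delta$ to $N_n$ by multiplying the $(i,j)$-entry by $\omega^{j-i}$, and let $\Gamma_{n,0}$ act on $N_n\times\R$ by
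\[
\lambda\cdot(x,t)=(\lambda x,t)\quad(\lambda\in\Lambda_n),\qquad \tau\cdot(x,t)=(\delta(x),t+1).
\]
The quotient $Y_n$ is the mapping torus of the diffeomorphism that $\delta$ induces on $\Lambda_n\backslash N_n$. Thus
\[
M_{n,m}=Y_n\times(\R/\Z)^m
\]
is a closed connected manifold of dimension $n^2+n+1+m$ with fundamental group $\Gamma_{n,m}$. The inclusion $N_n\subset N_{n+1}$ as the upper left block commutes with $\delta$, and $N_n\cap\Lambda_{n+1}=\Lambda_n$. It therefore induces an injective immersion $Y_n\to Y_{n+1}$, which is an embedding by compactness. Hence $M_{n,m}\subset M_{n+1,m+1}$.

\begin{lem}\label{lem:solv}
The manifold $M_{n,m}$ is a solvmanifold.
\end{lem}

\begin{proof}
It suffices to find a connected soluble Lie group acting transitively on $Y_n$. For $k\geq1$, let $V_k$ be the finite-dimensional space of functions $v:\R\to K$ of the form
\[
v(t)=\big(a\,\phi^{kt},\ \phi^{-kt}\,Q(\cos\pi t,\sin\pi t)\big),
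\]
where $a\in\R$ and $Q$ is a real homogeneous polynomial of degree $k$. These spaces are invariant under translation of $t$, and $V_kV_l\subseteq V_{k+l}$. Moreover $v(t+1)=\omega^kv(t)$ for $v\in V_k$, and $v(0)$ can be any element of $K$.

Let $L$ be the set of maps $F:\R\to N_n$ whose $(i,j)$-entry lies in $V_{j-i}$ for all $i<j$. Then $L=1+\mathfrak a$ for a finite-dimensional nilpotent real associative algebra $\mathfrak a$, so $L$ is a connected nilpotent Lie group under pointwise multiplication. Form the connected soluble Lie group $L\rtimes\R$, where $\R$ acts by translating $t$. It acts on $N_n\times\R$ from the right by
\[
(x,t)\cdot(F,s)=(xF(t),\,t+s).
\]
This action is transitive, since $F(0)$ can be any element of $N_n$. It commutes with that of $\Gamma_{n,0}$, since $F(t+1)=\delta(F(t))$. So it descends to a transitive action on $Y_n$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:family} and~\ref{thm:geo}}

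\begin{proof}[Proof of Theorem~\ref{thm:family}]
Only part~(1) is left. On $M=M_{n,m}$, the coordinate $t$ defines a map $p:M\to\R/\Z$, which induces $\theta$ on fundamental groups. Translation of $t$ defines a flow $\Phi_s$ on $M$ with $p\circ\Phi_s=p+s$.

Let $f:M\to M$ be a homotopy equivalence. By Proposition~\ref{pps:rigid}, the map $p\circ f-p:M\to\R/\Z$ is trivial on fundamental groups, so it lifts to a continuous function $u:M\to\R$. Define
\[
f_s(y)=\Phi_{s(\sqrt2-u(y))}\big(f(y)\big),\qquad 0\leq s\leq1.
\]
Then $f_0=f$ and $p\circ f_1=p+\sqrt2$. As $\sqrt2$ is irrational, $f_1$ has no periodic points.
\end{proof}

To pass from homotopy to isotopy we quote the same result as~\cite{LS} does. It is used for nothing else.

\begin{thm}[Kelly~\cite{Kelly}]\label{thm:Kelly}
If a self-homeomorphism of a closed connected manifold of dimension at least five has Nielsen number zero, then it is isotopic to a homeomorphism without fixed points.
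\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Take $M_n=M_{n,n-1}$. These solvmanifolds are nested and have dimension $n^2+2n$. By Theorem~\ref{thm:family}, their fundamental groups are as claimed, and every self-homotopy equivalence $f$ is homotopic to a map without fixed points. Hence $N(f)=0$. For $n\geq2$ we have $\dim M_n\geq8$, so Theorem~\ref{thm:Kelly} applies.
\end{proof}

\section{Triangular matrices and their corner subgroup}\label{sec:tri}

We turn to the algebraic theorem. A surjective homomorphism $G\to\bar G$ that intertwines $\varphi\in\Aut(G)$ with $\bar\varphi\in\Aut(\bar G)$ maps twisted conjugacy classes onto twisted conjugacy classes. This gives the familiar inequality
\begin{equation}\label{eq:quot}
R(\varphi)\geq R(\bar\varphi).
\end{equation}

Fix an integral domain $R$, a subgroup $S\leq R^\times$ and $n\geq2$. Write $d_i(u)$ for the diagonal matrix with $u$ in position $i$ and $1$ elsewhere on the diagonal, and set
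\[
B=\mbB_n(R,S),\qquad P=\{g\in B\mid g_{nn}=1\},\qquad C=\{e_{1n}(r)\mid r\in R\}.
\]
The group $B$ is the direct product of $P$ and the group $S\cdot1$ of scalar matrices, so we identify $\PB_n(R,S)$ with $P$. The surjective homomorphism $\chi:P\to S$, $\chi(g)=g_{11}$, describes the action of $P$ on the \emph{corner subgroup} $C$:
\begin{equation}\label{eq:corner}
g\,e_{1n}(r)\,g^{-1}=e_{1n}(\chi(g)r).
\end{equation}
In particular, $C$ is central in $\mbU_n(R)$.

The corner subgroup is also the key object in \cite[Section~4]{LS}. There it is shown to be characteristic by determining the Hirsch--Plotkin radical of $P$ \cite[Proposition~3.9]{LS}. We observe instead that, for $S\neq1$, it is the centralizer of the derived subgroup.

\begin{lem}\label{lem:corner}
The subgroup $C$ is characteristic in $P$, and $S\cdot1$ is characteristic in $B$.
\end{lem}

\begin{proof}
Let $0\neq c\in R$, and suppose that $g\in P$ commutes with $e_{ij}(c)$ for all $i<j$. Cancelling $c$ gives $gE_{ij}=E_{ij}g$. This says that $g_{ii}=g_{jj}$, and that column $i$ and row $j$ of $g$ vanish off the diagonal. Here $i$ can be any index less than $n$ and $j$ any index greater than $1$. Since $g_{nn}=1$, we get $g\in C$.

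If $S=1$, then $B=P=\mbU_n(R)$, and the case $c=1$ shows that $C$ is the center of $P$. Otherwise pick $u\in S\setminus\{1\}$. The group $P'$ lies in $\mbU_n(R)$ and contains $[d_i(u),e_{ij}(1)]=e_{ij}(u-1)$ for all $i<j$. So the centralizer of $P'$ in $P$ is exactly $C$. By~\eqref{eq:corner}, no nontrivial element of $C$ commutes with $d_1(u)$. Hence $P$ is centerless, and $S\cdot1$ is the center of $B$.
\end{proof}

For $n=2$ we have $P=\Aff(R,S)$ and $P/C\cong S$. So every $\psi\in\Aut(\Aff(R,S))$ induces an automorphism of $S$, and thus an automorphism $\psi_\tf$ of $S_\tf$. By~\eqref{eq:quot}, $R(\psi)\geq R(\psi_\tf)$. This is the first assertion of Theorem~\ref{thm:Aff}.

\section{Proof of Theorem~\ref{thm:Aff}}\label{sec:Aff}

The second assertion is contained in the following version, which corresponds to the precise form stated in \cite[Section~4]{LS}.

\begin{thmB}[precise form]
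Let $R$ be an integral domain, $S\leq R^\times$ and $n\geq2$, and let $\varphi$ be an automorphism of $\mbB_n(R,S)$ or of $\PB_n(R,S)$.
\begin{enumerate}
\item The map $\varphi$ induces $\psi\in\Aut(\Aff(R,S))$ with $R(\varphi)\geq R(\psi_\tf)$.
\item If $S$ is finitely generated and $\psi_\tf$ has infinitely many fixed points, then $R(\varphi)=\infty$.
\end{enumerate}
\end{thmB}

\begin{proof}
(1) By Lemma~\ref{lem:corner} and~\eqref{eq:quot} we may assume that $\varphi\in\Aut(P)$. By the same lemma, $\varphi(e_{1n}(r))=e_{1n}(\alpha(r))$ for an automorphism $\alpha$ of $(R,+)$. Applying $\varphi$ to~\eqref{eq:corner} yields
\begin{equation}\label{eq:key}
\alpha(\chi(g)r)=\chi(\varphi(g))\,\alpha(r)\qquad(g\in P,\ r\in R).
\end{equation}
As $\alpha$ is bijective, this shows that $\chi(g)=1$ if and only if $\chi(\varphi(g))=1$. Hence $\chi\circ\varphi=\sigma\circ\chi$ for an automorphism $\sigma$ of $S$, and~\eqref{eq:key} becomes $\alpha(ur)=\sigma(u)\alpha(r)$ for $u\in S$. This is exactly the condition for the bijection
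\[
\psi:\begin{pmatrix}u&r\\0&1\end{pmatrix}\longmapsto\begin{pmatrix}\sigma(u)&\alpha(r)\\0&1\end{pmatrix}
\]
to be an automorphism of $\Aff(R,S)$. Since $\psi_\tf$ is induced by $\sigma$, the surjection $P\xrightarrow{\chi}S\to S_\tf$ intertwines $\varphi$ with $\psi_\tf$. Now~\eqref{eq:quot} gives $R(\varphi)\geq R(\psi_\tf)$.

(2) Here $S_\tf\cong\Z^k$ for some $k$, and the $\psi_\tf$-conjugacy classes are the cosets of the image of $\id-\psi_\tf$. A nonzero fixed point makes this map singular, so that its image has infinite index. Thus $R(\varphi)\geq R(\psi_\tf)=\infty$.
\end{proof}

\begin{rmk}
The proof also makes the criterion easy to apply. Since $\sigma(u)\alpha(1)=\alpha(u)$ and $\alpha(1)\neq0$, the map $\sigma$ preserves every $\Z$-linear relation among elements of $S$. This forces $\sigma=\id$ when $R=\Z[1/k]$ with $k\geq2$. It does so as well when $R=\Z[\phi]$ and $S=\langle\phi\rangle$, where $\sigma(\phi)$ is a positive root of $x^2-x-1$. One thereby recovers Theorem~5.1(1) and Proposition~2.1 of~\cite{LS}. Further criteria for~$\Ri$ in triangular groups of size $n\geq4$, based on Levchuk's description of $\Aut(\mbU_n(R))$, can be found in~\cite{LS2,DLS}.
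\end{rmk}

\begin{thebibliography}{99}

\bibitem{DLS} K.~Dekimpe, P.~M.~Lins de Araujo and Y.~Santos Rego, \emph{Cohomological and quasi-isometric diversity of groups with property $R_\infty$}, arXiv:2602.17411.

\bibitem{DTV} K.~Dekimpe, S.~Tertooy and I.~Van den Bussche, \emph{Reidemeister spectra for solvmanifolds in low dimensions}, Topol. Methods Nonlinear Anal. \textbf{53} (2019), 575--601.

\bibitem{DV} K.~Dekimpe and I.~Van den Bussche, \emph{An averaging formula for Nielsen numbers on infra-solvmanifolds}, preprint.

\bibitem{GK} D.~Gon\c{c}alves and D.~Kochloukova, \emph{Sigma theory and twisted conjugacy classes}, Pacific J. Math. \textbf{247} (2010), 335--352.

\bibitem{GW03} D.~Gon\c{c}alves and P.~Wong, \emph{Twisted conjugacy classes in exponential growth groups}, Bull. London Math. Soc. \textbf{35} (2003), 261--268.

\bibitem{GW09} D.~Gon\c{c}alves and P.~Wong, \emph{Twisted conjugacy classes in nilpotent groups}, J. Reine Angew. Math. \textbf{633} (2009), 11--27.

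\bibitem{GW26} D.~Gon\c{c}alves and P.~Wong, \emph{Fixed point free homeomorphisms and the $R_\infty$-property}, arXiv:2606.16039.

\bibitem{Jiang} B.~Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. \textbf{14}, Amer. Math. Soc., 1983.

\bibitem{Kelly} M.~R.~Kelly, \emph{The Nielsen number as an isotopy invariant}, Topology Appl. \textbf{62} (1995), 127--143.

\bibitem{KM} E.~C.~Keppelmann and C.~K.~McCord, \emph{The Anosov theorem for exponential solvmanifolds}, Pacific J. Math. \textbf{170} (1995), 143--159.

\bibitem{LS2} P.~M.~Lins de Araujo and Y.~Santos Rego, \emph{Reidemeister numbers for arithmetic Borel subgroups in type A}, arXiv:2306.02936.

\bibitem{LS} P.~M.~Lins de Araujo and Y.~Santos Rego, \emph{Twisted conjugacy in soluble arithmetic groups}, arXiv:2007.02988.

\bibitem{TW} J.~Taback and P.~Wong, \emph{Twisted conjugacy and quasi-isometry invariance for generalized solvable Baumslag--Solitar groups}, J. London Math. Soc. (2) \textbf{75} (2007), 705--717.

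\bibitem{Wang} H.-C.~Wang, \emph{Discrete subgroups of solvable Lie groups.~I}, Ann. of Math. (2) \textbf{64} (1956), 1--19.

\end{thebibliography}

\end{document}
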